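\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage[a4paper,top=2.54cm,bottom=2.0cm,left=3.0cm,right=3.0cm]{geometry}
\usepackage[round,comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\def\P{{\mathbb P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{\Large Phase transition without reversibility in a social network\\ with long-range interactions on the line}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Löcherbach and Laxa studied a social network in which the social pressure of an actor is reset each time the actor speaks, and proved that its mean field limit has a phase transition at an explicit interaction strength $h_c$. We prove that a phase transition occurs without taking the mean field limit. We place the actors on the real line with finite density $N$, renew them when they speak, and let their mutual influence decay like $|x|^{-\alpha}$, with $1<\alpha<2$. If $h\le h_c$, the network has a unique stationary state for every $N$. If $h>h_c$ and $N$ is large but fixed, it has two stationary states with opposite majorities, so that a majority can last forever. As $N$ grows, the laws of the social pressure in these states converge to the two non-trivial invariant measures of the mean field equation. This is an analogue of Dyson's theorem for an irreversible dynamics with no known Gibbs description. The proof replaces the energy of a contour by the fact that a domain wall moves, up to a small error, as a martingale.

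\medskip
\textbf{Keywords:} interacting point processes with memory of variable length, non-ergodicity, long-range interaction, multiscale analysis, social networks.

AMS MSC: 60K35, 60G55, 82C26, 91D30.
\end{abstract}

\section{Introduction}

We consider an infinite system of interacting marked point processes describing a social network spread over the real line. Informally, it evolves as follows.

Each actor has a position and a real social pressure $u$. It expresses the opinion $o\in\{-1,+1\}$ at rate $\phi(ou)$, and this adds $ohJ(x)/N$ to the pressure of every actor at distance $x$. The speaker then leaves the network, and new actors with null pressure arrive at a constant rate which keeps the density equal to $N$. Thus the reset of the pressure also renews the position. The kernel $J$ is even, has integral one, and decays like $|x|^{-\alpha}$.

This is a spatial version of the model of \cite{LL}, in which $N$ actors interact with the same weight $h/N$. That model extends the one of \cite{GLa} and belongs to the class with memory of variable length introduced by \cite{GLo}. Löcherbach and Laxa show that the equation obtained as $N\to\infty$ has one invariant probability measure if $h\le h_c$ and three if $h>h_c$. In \cite{GLa} and \cite{PL}, a metastable consensus is obtained for a fixed number of actors when a polarization coefficient diverges. All these results concern a limit in which the noise disappears. They leave open whether a network of this kind, with all its parameters fixed, can keep a majority forever.

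We answer this question for $1<\alpha<2$. Theorem \ref{teo:unique} constructs the process and shows that it forgets its initial condition if $h\le h_c$. Our main result is Theorem \ref{teo:main}. It states that for every $h>h_c$ and every sufficiently large $N$ there are two stationary states, and that they are close to the two non-trivial mean field equilibria. In particular, the mean field threshold is asymptotically exact.

The corresponding facts for the Ising model are classical. \cite{Dy} proved that the chain with couplings $|x|^{-\alpha}$ has a phase transition if $1<\alpha<2$, \cite{FS} treated $\alpha=2$, and there is no transition if $\alpha>2$ \citep{Ru}. For weak and spread-out interactions, a transition at every temperature below the mean field one was obtained in dimension at least two by \cite{CP} and \cite{BZ}. In dimension one, \cite{CMV} studied such an interaction with an inverse square tail. These proofs all use the Gibbs weights.

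Here the reset makes the dynamics irreversible, and no formula for the stationary states is known. The usual tool in such a situation is the theorem of \cite{To}. It requires a droplet of the wrong opinion to be eroded at a speed which does not depend on its size. In our model, symmetry forces the wall between two opinions to have speed zero, and large droplets are eroded arbitrarily slowly. The same obstruction is met in the symmetric noisy majority vote model, whose non-ergodicity is known on trees \citep{DH} but, to our knowledge, not on $\Z^d$. We know of no earlier proof of Dyson's transition for a symmetric irreversible dynamics without a known Gibbs invariant measure. We do not treat $\alpha\ge2$, higher dimensions, or actors attached to the sites of a lattice.

Section \ref{sec:model} defines the model and states the results. Section \ref{sec:priori} contains a priori bounds and states a multiscale estimate, Theorem \ref{teo:scales}. Theorems \ref{teo:unique}, \ref{teo:scales} and \ref{teo:main} are proved in Sections \ref{sec:unique}, \ref{sec:scales} and \ref{sec:main}.

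\section{The model, basic notation and results}\label{sec:model}

Our first assumption is the one under which \cite{LL} prove their phase transition.

\begin{assumption}\label{as:phi}
$\phi=B+f$, where $B>0$ and $f$ is an odd $\mathcal C^1$ function with $f\le B$, $f'>0$, and $f'$ strictly decreasing on $[0,\infty)$.
\end{assumption}

\begin{assumption}\label{as:J}
$J$ is an even $\mathcal C^1$ probability density, nonincreasing on $[0,\infty)$. For some $\alpha\in(1,2)$ and $c,C>0$,
$$
c(1+|x|)^{-\alpha}\le J(x)\le C(1+|x|)^{-\alpha},\qquad |J'(x)|\le CJ(x).
$$
\end{assumption}

An example is $\phi=1+\tanh$ with $J(x)$ proportional to $(1+x^2)^{-\alpha/2}$. Both assumptions are in force throughout. Each actor speaks at total rate $2B$, and we choose the unit of time so that this rate is $1$. We put
$$
s:=\alpha-1\in(0,1),\qquad F:=f/B,\qquad h_c:=B/f'(0)=1/F'(0).
$$

Let $\Pi$ be a Poisson process on $\R\times\R\times(0,\infty)\times[-1,1]$ with intensity $N\,dx\,dt\,e^{-a}da\,d\theta/2$. A point $p=(x_p,t_p,a_p,\theta_p)$ is an actor located at $x_p$, who arrives at time $t_p-a_p$ and speaks at time $t_p$. We say that $p$ belongs to a subset of $\R^2$ if $(x_p,t_p)$ does. We write $q\prec p$ if $p$ hears $q$, that is, if $t_p-a_p<t_q<t_p$.

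A \emph{configuration} is a map $\sigma:\Pi\to\{-1,+1\}$. The social pressure of $p$ when it speaks is
$$
U_p(\sigma):=\frac hN\sum_{q\prec p}J(x_p-x_q)\,\sigma_q .
$$
Almost surely, all these series converge absolutely. We call $\sigma$ a \emph{solution} on a set if, for every $p$ in this set,
\begin{equation}\label{eq:rule}
\sigma_p=+1\iff\theta_p<F(U_p(\sigma)).
\end{equation}
An actor with pressure $u$ therefore says $o$ with probability $\phi(ou)/2B$, as in the informal description.

Let $\F_t$ be generated by the points with $t_p\le t$. We will sometimes enlarge it by independent randomness. A configuration is \emph{adapted} if $\sigma_p$ is known at time $t_p$. We write $\P^0$ and $\E^0$ for the Palm law, under which a point $p$ with independent marks $(a_p,\theta_p)$ is added at the origin.

\begin{theorem}\label{teo:unique}
For any $N>0$ and $h>0$ the following holds.
\begin{enumerate}
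\item Any $\F_{t_0}$-measurable configuration on $\{t\le t_0\}$, called a history, has almost surely a unique extension which is a solution on $\{t>t_0\}$. This extension is adapted after $t_0$ and increasing in the history.
\item As $t_0\to-\infty$, the solutions with histories $+1$ and $-1$ converge monotonically to solutions $\sigma^+\ge\sigma^-$ on $\R^2$, which are stationary in space and time. Every solution on $\R^2$ lies between them.
\item If $h\le h_c$, then $\sigma^+=\sigma^-$ almost surely.
\end{enumerate}
\end{theorem}

Let $m_N:=\E^0\sigma_p^+=-\E^0\sigma_p^-$ be the mean opinion in the upper state, and let
$$
G(v):=\int_0^\infty e^{-a}F(hav)\,da .
$$
The function $G$ is odd, increasing, and strictly concave on $[0,\infty)$, with $G'(0)=h/h_c$. If $h>h_c$, it has a unique positive fixed point $m_*$, and $G'(m_*)<1$.

\begin{theorem}\label{teo:main}
Let $h>h_c$. There exists $N_0$ such that $m_N>0$, and hence $\sigma^+\ne\sigma^-$, for every $N\ge N_0$. Moreover,
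$$
\lim_{N\to\infty}m_N=m_*,\qquad \lim_{N\to\infty}\E^0\big|U_p(\sigma^\pm)\mp hm_*a_p\big|=0 .
$$
\end{theorem}

\begin{remark}
By monotonicity, a network started from a unanimous favorable history has mean opinion at least $m_N$ at all later times. Since the ages $a_p$ are exponential, $U_p(\sigma^\pm)$ is also distributed as the pressure of a typical actor present at a fixed time. The law of $hm_*a_p$ is exponential with mean $hm_*$, which is the invariant measure supported on $\R^+$ found by \cite{LL}.
\end{remark}

We now describe the proof of Theorem \ref{teo:main}. The walls of a contrary droplet of length $\ell$ feel a pressure of order $\ell^{-s}$ from the majority beyond the droplet. If they respond linearly, the droplet disappears in a time of order $\ell^{1+s}$. If they otherwise move like martingales, they fluctuate by $\ell^{(1+s)/2}$ during that time. This is much less than $\ell$ exactly when $\alpha<2$.

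The martingale property comes from symmetry and monotonicity (Lemma \ref{lem:mart}). At any time, a wall can be enclosed between two new walls, and the displacement of a new wall has a symmetric law. The linear response comes from a change of frame (Proposition \ref{prop:fine}). Each favorable opinion expressed beyond the droplet compensates for a tiny translation of all the future of $\Pi$, and the translated process is again Poisson. This is where continuous positions are used. Both arguments need thin walls and rare droplets at smaller scales, so they are carried out within an induction.

The treatment of rare failures by an induction on scales follows ideas of \cite{Ga}; see also \cite{FSS}. Lemma \ref{lem:chain} is a form of disagreement percolation \citep{BM}, Lemma \ref{lem:mart} is a martingale approximation in the spirit of \cite{Go}, and Lemma \ref{lem:barrier} adapts the barriers of \cite{FM} and \cite{Ch}.

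\section{A priori bounds}\label{sec:priori}

In this section and in Sections \ref{sec:scales} and \ref{sec:main}, $h>h_c$ is fixed and $N$ is large. Constants $c,C$ never depend on $N$ or on the scale. The \emph{flip} is the map $(\theta,\sigma)\mapsto(-\theta,-\sigma)$. The model is invariant under the flip and under the reflection $x\mapsto-x$. For an interval $I$, we write $I^{+d}$ and $I^{-d}$ for the interval enlarged or shortened by $d$ at each end.

\subsection{Truncated pressures}

For $r\ge1$, let $\rho(r):=C_0r^{-s}$ and
$$
U^r_p(\sigma):=\frac hN\sum_{q\prec p,\ |x_q-x_p|\le r}J(x_p-x_q)\sigma_q-\rho(r)(1+a_p).
$$
We call $\sigma$ an \emph{$r$-supersolution} on a set if $\sigma_p=+1$ for each $p$ in the set with $a_p\le r$ and $\theta_p<F(U_p^r(\sigma))$. An \emph{$r$-subsolution} is the flipped notion.

Say that $p$ is \emph{$r$-light} if
$$
\frac hN\sum_{q\prec p,\ |x_q-x_p|>r}J(x_p-x_q)\le\tfrac12\rho(r)(1+a_p).
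$$
This sum has mean at most $Ca_pr^{-s}$ and terms at most $Cr^{-1-s}/N$. We fix $C_0$ large. By Chernoff's bound and the Mecke formula \citep{LP}, the expected number of points per unit area which are not $r$-light is then at most $Ne^{-cNr}$. At an $r$-light point, for every configuration,
\begin{equation}\label{eq:light}
U_p-2\rho(r)(1+a_p)\le U^r_p\le U_p-\tfrac12\rho(r),\qquad U_p^r\le U_p^{r'}\ \text{ if }\rho(r')\le\tfrac12\rho(r).
\end{equation}
So at such points, solutions and $r'$-supersolutions are $r$-supersolutions.

\subsection{A pattern which reproduces itself}

Fix any $m_1\in(0,m_*)$ with $G'(m_1)<1$. For $K>1$, put $\omega_p=+1$ if $a_p\in[1/K,K]$ and $\theta_p<F(hm_1a_p)$, and $\omega_p=-1$ otherwise. Put $g(a)=F'(hm_1a)$ if $a\in[1/K,K]$, and $g(a)=F'(0)$ otherwise. Since $G(m_1)>m_1$ and $G'(m_1)<1$, we can fix $K$ such that
\begin{equation}\label{eq:K}
\bar m:=\E^0\omega_p>m_1,\qquad h\int_0^\infty ae^{-a}g(a)\,da<1 .
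\end{equation}
We then fix $r_0\ge K$ large and $\delta_0\in(0,1/K)$ small such that, for all $a\in[1/K,K]$,
$$
h(a-\delta_0)\,\bar m\int_{-r_0}^{r_0}J-h\delta_0-\rho(r_0)(1+a)>hm_1a .
$$
Call $p$ \emph{$0$-regular} if $a_p\notin[1/K,K]$, or if
\begin{equation}\label{eq:reg0}
U_p^{r_0}(\sigma)\ge hm_1a_p
\end{equation}
for every $\sigma$ such that $\sigma_q\ge\omega_q$ at all $q\prec p$ with $|x_q-x_p|\le r_0$ and $t_q\le t_p-\delta_0$. Chernoff's bound, applied to the smallest such $\sigma$, shows that the expected number of points per unit area which are not $0$-regular is at most $e^{-cN}$.

\subsection{The reference wall}

\begin{lemma}\label{lem:front}
There is an odd decreasing function $w$ with $w=G(J*w)$ and $w(-\infty)=m_*$. The function $W:=J*w$ has a negative, uniformly continuous derivative which vanishes at infinity.
\end{lemma}

\begin{proof}
Let $w_0(x)=-m_*\operatorname{sign}(x)$ and $w_{n+1}=G(J*w_n)$. These functions are odd and nonincreasing. For odd $u$ and $x<0$,
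$$
J*u(x)=\int_{-\infty}^0[J(x-y)-J(x+y)]u(y)\,dy,
$$
and this kernel is nonnegative. Hence the iteration preserves order on $(-\infty,0)$, where $w_n$ decreases to a limit $w$. Its odd extension solves $w=G(J*w)$.

Choose $\tau>0$ such that $\hat J:=\int J(x)\cos(\tau x)dx>1/G'(0)$. Let $u$ be the odd function equal to $\epsilon(\sin\tau|x|)_+$ for $x<0$. Since the sine is an eigenfunction of the convolution and the kernel above is nonnegative, $J*u\ge\hat Ju$ on $(-\infty,0)$. For small $\epsilon$ we get $G(J*u)\ge u$, and hence $w\ge u$, on that half-line. So $w(-\infty)$ is a positive fixed point of $G$. The remaining claims follow from $W'=J*dw$.
\end{proof}

For a measurable $m:\R^2\to[-1,1]$, let
$$
\mathcal Gm(x,t):=\int_0^\infty e^{-a}F\Big(h\int_{t-a}^tJ*m(x,u)\,du\Big)da,
$$
where the convolution is in space. The next lemma says that small errors in the equation $m=\mathcal Gm$ may move the profile $w$ but cannot widen it.

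\begin{lemma}\label{lem:barrier}
There is $\delta_1>0$ such that, for each small $\kappa>0$, there are $e_0,C>0$ with the following property. Suppose that $m(x,t)=w(x)$ for $t\le0$, and that $|m-\mathcal Gm|\le e_0$ on $[-R,R]\times(0,t_1]$, where $R\ge2C(1+t_1)$. Then there is a $2\kappa$-Lipschitz function $X$, null for $t\le 0$, such that
\begin{equation}\label{eq:barrier}
w(x-X(t)+1)-\delta_1\kappa\le m(x,t)\le w(x-X(t)-1)+\delta_1\kappa
\end{equation}
for $0\le t\le t_1$ and $|x|\le R-C(1+t)$.
\end{lemma}

\begin{proof}
Define $X$ by $X'(t)=\kappa\int_{-1}^1m(X(t)+y,t)\,dy$. As $w$ is odd, this equation also holds for $t<0$. By symmetry we only treat the lower bound, which we call $\underline m$. Put
$$
\Sigma(u):=\int_{-1}^1(m-\underline m)(X(u)+y,u)\,dy,\qquad\mu:=-\int_0^2w>0,
$$
so that $X'\le\kappa(\Sigma-\mu)$.

Suppose first that $m\ge\underline m$ on the whole line up to time $t$. Let $y=x-X(t)+1$ and $a\le\kappa^{-1/2}$. For $u\in[t-a,t]$,
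$$
J*m(x,u)\ge W(y+X(t)-X(u))-\delta_1\kappa+J(|y|+4)\Sigma(u).
$$
Expanding $W$ and integrating in $u$, we obtain, uniformly as $\kappa\to0$,
\begin{multline*}
\int_{t-a}^tJ*m(x,u)\,du\ge aW(y)+\kappa\Big[\frac\mu2|W'(y)|a^2-\delta_1a-o(1)a^2\Big]\\
+\big[J(|y|+4)-\kappa a|W'(y)|\big]\int_{t-a}^t\Sigma(u)\,du .
\end{multline*}
The last term is nonnegative if $J(|y|+4)\ge\sqrt\kappa\,\|W'\|_\infty$. For the other values of $y$ we have $W'(y)=o(1)$, so this term is at least $-o(\kappa)a^2$. Since $F'$ is bounded and uniformly continuous, it follows that
$$
\mathcal Gm(x,t)\ge w(y)+\kappa\big[\Gamma(y)-\delta_1G'(W(y))\big]-o(\kappa),
$$
where $\Gamma(y)=\frac{h\mu}2|W'(y)|\int a^2e^{-a}F'(haW(y))\,da$ is continuous and positive. As $|y|\to\infty$, $G'(W(y))\to G'(m_*)<1$. We can therefore fix $\delta_1$ such that $\Gamma+\delta_1(1-G'(W))$ is bounded below by a positive constant. For small $\kappa$ this gives
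$$
\mathcal Gm(x,t)\ge\underline m(x,t)+c\kappa .
$$

If $m\ge\underline m$ is only known near $X$ and within distance $r$ of $x$, the same bound holds with an error $Cr^{-s}$. Both $\mathcal Gm$ and $\underline m$ are Lipschitz in time. So for $r$ large and $e_0$ small, \eqref{eq:barrier} extends over a further time step of fixed length, on a window shortened by $r$. We conclude by induction on the time steps.
\end{proof}

The \emph{reference wall} $\eta$ is the solution on $\{t>0\}$ with the history
$$
\eta_p=+1\iff\theta_p<F(ha_pW(x_p)),\qquad t_p\le0 .
$$
The law of $(\Pi,\eta)$ is invariant under the composition of the flip and the reflection.

\subsection{Bounds at all scales}

Fix $\beta>0$, and then $\gamma\in(0,\beta/100)$, so small that $b:=1+2\beta/s$ and $z:=1+s+\beta$ satisfy
\begin{equation}\label{eq:exponents}
2\beta<s,\qquad b^5<z,\qquad b^5(z+4\gamma)<2 .
\end{equation}
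Let $E_1:=10^3/(s\gamma^3)$. Let $E$ be an integer, large in terms of $s$, $\beta$, $\gamma$ and $E_1$. The density $N$ is chosen last.

At level $0$ we use $r_0$, $T_0:=K$, a large constant $L_0$, and $\Lambda_0:=2L_0$. For $k\ge1$ let
$$
L_1:=N^{3/\gamma},\quad L_{k+1}:=L_k^{b^3},\quad r_k:=\Lambda_k:=L_k^b,\quad L_k':=20\Lambda_k,\quad\Lambda_k':=(L_k')^b .
$$
Let $T_k$ be the least multiple of $T_{k-1}$ above $L_k^z$, let $T_k'$ be the least multiple of $T_k$ above $(L_k')^z$, and let $\Theta_k:=3ET_k'$. For $k\ge0$, let $P_k$ be the least multiple of $T_k$ above $N^2L_k^3$. The \emph{slabs} of level $k$ are the time intervals $S_n^k:=(nT_k,(n+1)T_k]$.

We define random sets $\emptyset=D_0=D_1\subset D_2\subset\dots\subset\R^2$ by induction. A configuration is \emph{$k$-positive} on a set if $\sigma_p\ge\omega_p$ for all $p$ in this set outside $D_k$. The flipped notion is \emph{$k$-negative}. For $y\in\R$ and $n\in\Z$, consider the following properties of $\Pi$.

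\begin{description}
\item[$\mathbf A_k(y,n)$, persistence.] Let $I=[y-\Lambda_k,y+\Lambda_k]$. Let $\sigma$ be any $r_k$-supersolution on $I^{+\Lambda_k}\times S_n^k$ which is $k$-positive on $I\times S_{n-1}^k$. Suppose that during $S^k_{n-1}$ it is either an $r_k$-supersolution on $I^{+\Lambda_k}$ or $0$-positive on $I$. Then $\sigma$ is $k$-positive on $I^{-L_k}\times S_n^k$.
\item[$\mathbf B_k(y,n)$, erosion ($k\ge1$).] Let $\sigma$ be any $\Lambda_k'$-supersolution on $\{|x-y|\le2\Lambda_k'\}\times((n-1)T_k,nT_k+\Theta_k]$ which is $k$-positive on $\{10\Lambda_k\le|x-y|\le\Lambda_k'\}\times S_{n-1}^k$. Then $\sigma$ is $k$-positive on $\{|x-y|\le\Lambda_k'/2\}$ during the slab ending at time $nT_k+\Theta_k$.
\end{description}

For $k\ge1$, call $p$ \emph{$k$-regular} if $a_p>K$ or if $U_p^{r_k}\ge U_p^{r_{k-1}}$ for all configurations. For $k=1$ we also require $p$ to be $0$-regular. There is a \emph{failure of level $k$} at $(y,n)$ if, for $\Pi$ or for its flip, $\mathbf A_k(y,n)$ is false or some point of $[y-1,y+1]\times S_n^k$ is not $k$-regular. For $k\ge1$, the \emph{shadow} of this failure is
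$$
[y-\Lambda_k',y+\Lambda_k']\times(nT_k,nT_k+2\Theta_k],
$$
and $D_{k+1}$ is the union of $D_k$ and of all shadows of level $k$.

Because $y$ ranges over $\R$, the sets $D_k$ are covariant under all spatial translations and reflections. For the same reason, in the absence of failures, $\mathbf A_k$ applies to every interval of length at least $2\Lambda_k$. By induction, a failure of level $k\ge1$ at $(y,n)$ depends only on the points in
\begin{equation}\label{eq:local}
[y-4\Lambda_k,y+4\Lambda_k]\times((n-2)T_k,(n+1)T_k],
\end{equation}
and $\mathbf B_k(y,n)$ depends only on the points after time $(n-2)T_k$. The part of $D_k$ in a slab of level $k$ depends only on the points of that slab and of the previous one.

\begin{theorem}\label{teo:scales}
If $N$ is large enough, the following holds for all $k\ge1$.
\begin{enumerate}
\item With probability at least $1-L_k^{-E}$, there is no failure of level $k$ at $(y,0)$ for any $y\in[0,1]$.
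\item With probability at least $1-L_k^{-E}$, $\mathbf B_k(y,0)$ holds for all $y\in[0,1]$.
\item Let $H=P_k^{E_1}$. With probability at least $1-1/H$, there are numbers $y_n$, with $y_{-1}=0$ and $|y_n-y_{n-1}|\le2L_k$, such that during $S^k_n$, for all $0\le n\le H$, the reference wall is $k$-positive on $[-H^2,y_n-L_k]$ and $k$-negative on $[y_n+L_k,H^2]$.
\end{enumerate}
For $k=0$, Part 1 holds with $e^{-cN}$ in place of $L_k^{-E}$, and Part 3 holds with any fixed exponent in place of $E_1$.
\end{theorem}

\section{Proof of Theorem \ref{teo:unique}}\label{sec:unique}

The right-hand side of \eqref{eq:rule} defines an increasing map on configurations. We iterate it on $\{t>t_0\}$, starting from $+1$ and from $-1$. The iterates converge monotonically to adapted configurations which enclose every solution with the given history. For an adapted configuration, $U_p$ does not depend on $\theta_p$, so almost surely $\theta_p\ne F(U_p)$ for all $p$. Hence both limits are solutions.

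Let $d(t)$ be the supremum over $x$ of the probability that they differ at a point added at $(x,t)$. The Mecke formula gives $d(t)\le hF'(0)\int_{t_0}^td(u)\,du$, so $d=0$. This proves Part 1. Part 2 follows by monotonicity and the same passage to the limit.

For Part 3, let $d=\P^0(\sigma_p^+\ne\sigma_p^-)$. Then $\E^0[U_p(\sigma^+)-U_p(\sigma^-)]=2hd$. Since $F'(u)<F'(0)$ for $u\ne0$, the inequality $d>0$ implies
$$
d=\tfrac12\E^0\big[F(U_p(\sigma^+))-F(U_p(\sigma^-))\big]<hF'(0)\,d ,
$$
and so $h>h_c$. \qed

\section{Proof of Theorem \ref{teo:scales}}\label{sec:scales}

\subsection{Level zero}

Suppose that all points under consideration are $0$-regular. By \eqref{eq:reg0}, an $r_0$-supersolution which is $0$-positive on $I\times(t-K,t]$ is $0$-positive on $I^{-r_0}\times(t,t+\delta_0]$. Iterating gives $\mathbf A_0$ if $L_0\ge r_0\lceil K/\delta_0\rceil$. This proves Part 1.

For Part 3, let $U(x,t,a)$ be the pressure under $\eta$ of an actor of age $a$ at $(x,t)$. Put $m(x,t)=\int e^{-a}F(U(x,t,a))\,da$ for $t>0$, and $m(x,t)=w(x)$ for $t\le0$. Given the past, an opinion expressed at $(x,t)$ has mean $m(x,t)$. Therefore
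\begin{equation}\label{eq:lln}
U(x,t,a)-h\int_{t-a}^tJ*m(x,u)\,du
\end{equation}
is an increment of a martingale whose jumps, and whose predictable quadratic variation per unit time, are at most $C/N$.

Fix a tolerance and an upper bound for $a$. By the exponential maximal inequality, \eqref{eq:lln} is within this tolerance throughout any box of size polynomial in $N$, outside an event of probability $e^{-cN}$. Here a grid of fixed mesh in $x$ suffices, because $|J'|\le CJ$ and because the sums defining $U$ without signs are bounded with the same probability.

So Lemma \ref{lem:barrier} applies. Take $\kappa$ and the tolerance small. For a large constant $C$, we get $U(x,t,a)\ge hm_1a$ whenever $a\in[1/K,K]$ and $x\le X(t)-C$, and the flipped bound for $x\ge X(t)+C$. Part 3 follows with $y_n=X(nT_0)$, if $L_0$ is large. We also take $L_0$ such that $W(-L_0)\ge m_1$. The history of $\eta$ is then $0$-positive on $(-\infty,-L_0]$ and $0$-negative on $[L_0,\infty)$.

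\subsection{Notation for the induction step}

Assume the theorem up to level $k\ge0$. Let $(\ell,T)$ be either $(L_{k+1},T_{k+1})$ or $(L_{k+1}',T_{k+1}')$, and put $\Lambda=\ell^b$.

We will follow walls at a much finer level. Let $i\le k$ be the largest index with $P_i^{1/\gamma}\le L_{k+1}$, and write $P=P_i$. Since $P_{i+1}\le P^{6/\gamma}$,
$$
P^{1/\gamma}\le\ell\le P^{1/\gamma^3}.
$$
Let $Q=20$ if $k\ge1$ and $Q=2E$ if $k=0$. Put $\Lambda_*:=\ell^{(4Q+200)/s}$.

A \emph{swing point} is a point with $a_p\in[1/K,K]$ and $|\theta_p|<F(hm_1a_p)$. At a swing point outside $D_i$, an $i$-positive configuration equals $+1$ and an $i$-negative one equals $-1$. We call $\Pi$ \emph{clean} if the following holds in $[-3\Lambda_*,3\Lambda_*]\times(-T/2,2\ell^2]$.
\begin{itemize}
\item[(c1)] There is no failure of any level from $i$ to $k$.
\item[(c2)] Every point is $r_i$-light and $\Lambda$-light, and satisfies $a_p\le P$ and $\frac hN\sum_{q\prec p}J(x_p-x_q)\le CP$.
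\item[(c3)] Each square of the grid $P\Z^2$ contains at most $2NP^2$ points, at least $cNP^2$ swing points, and at most $P^2$ points lying in $D_i$.
\end{itemize}

The probability that $\Pi$ is not clean is at most $1/\Lambda_*$, also conditionally on $\F_{-T}$. For (c1), use the induction hypothesis and $L_j\ge P^{1/4}$ for $j\ge\max(i,1)$. For (c2) and the first two claims of (c3), use Chernoff's bound. For the last claim, note that a unit square meets $D_i$ with probability at most
\begin{equation}\label{eq:density}
C\sum_{j\ge1}L_j^{4-E}\le N^{-4}.
\end{equation}
By the Cauchy--Schwarz inequality, it contains on average at most $1/2$ points of $D_i$. The numbers of such points in squares of side $L_i^2$ have a bounded range of dependence and are dominated by Poisson variables of mean $NL_i^4$. By Bernstein's inequality, the claim fails in a given square of side $P$ with probability at most $C\exp(-c(P/NL_i^2)^2)$.

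We now define the position of the reference wall. Let $Y_0=0$. For $n\ge1$, consider the times $((n-1)P,nP]$. Take the supremum of the $y\le\Lambda_*$ for which $\eta$ is $i$-positive on $[-\Lambda_*,y]$ at these times, and the infimum of the $y\ge-\Lambda_*$ for which it is $i$-negative on $[y,\Lambda_*]$. Let $Y_n$ be the average of these two numbers, truncated to $[-\ell^3,\ell^3]$. The law of $Y_n$ is symmetric.

By (c3), a configuration cannot be both $i$-positive and $i$-negative on a square of the grid. Let $n_*=\lceil\ell^2/P\rceil$. Part 3 at level $i$ then gives a constant $C_1$ such that, with probability at least $1-2/\Lambda_*$, the wall $\eta$ is \emph{sharp} in the following sense. For every $0\le n\le n_*$ we have $|Y_{n+1}-Y_n|\le C_1P$, and at positive times in $((n-1)P,(n+1)P]$,
$$
\eta\text{ is $i$-positive on }[-\Lambda_*,Y_n-C_1P]\text{ and $i$-negative on }[Y_n+C_1P,\Lambda_*].
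$$
We take $C_1\ge 1+\sup_jL_j/T_j$. Then $\mathbf A_i$ shortens an interval of positivity by at most $C_1P$ at each end in time $P$.

A \emph{reference started at $(x_0,t_0)$}, with $t_0\in P\Z$, is a translate of $\eta$ built from $\Pi$ after time $t_0$ and from an independent copy of $\Pi$ before $t_0$. Its displacements $Y_n$ are independent of the past, even if $x_0$ is chosen using the past. Its \emph{step $n$} is the time interval $(t_0+nP,t_0+(n+1)P]$, and its position is $Z_n:=x_0+Y_n$. From step $1$ on, its set $D_i$ is that of $\Pi$, and points with $a_p\le P$ no longer hear the independent copy.

\subsection{Chains of violations}

We compare an adapted configuration $\sigma$ with a reference $\eta$. A point is a \emph{violation} if $\sigma_p<\eta_p$, and a \emph{surplus} if $\sigma_p>\eta_p$. Let $\psi:\R\to[0,1]$ be deterministic. Let $\varepsilon_p\ge0$ depend only on $(x_p,t_p,a_p)$ and on the strict past. The condition that we will need is
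\begin{equation}\label{eq:star}
\theta_p<F(U_p(\sigma)-\varepsilon_p)\ \Rightarrow\ \sigma_p=+1,\qquad
\varepsilon_p\le\psi(x_p)+\frac{2h}N\sum_{q\prec p,\ q\text{ surplus}}J(x_p-x_q).
\end{equation}

Call $p$ \emph{tame} if $a_p\notin[1/K,K]$, or $U_p(\sigma)-\varepsilon_p\ge hm_1a_p$, or $U_p(\eta)\le-hm_1a_p$. Put $g_p=g(a_p)$ if $p$ is tame and $g_p=F'(0)$ otherwise. If $p$ is a violation satisfying \eqref{eq:star}, then $\theta_p$ lies in $[F(U_p(\sigma)-\varepsilon_p),F(U_p(\eta)))$, and the length of this interval is at most
$$
F'(0)\psi(x_p)+\sum_{q\prec p,\ q\text{ violation}}\frac{2h}Ng_pJ(x_p-x_q).
$$
For every $p$, starting from $F(U_p(\sigma)-\varepsilon_p)$, we lay consecutive intervals whose lengths are the terms of this expression, the $q$ being ordered by their distance to $x_p$. If $\theta_p$ falls in the first interval, $p$ is a \emph{root}. If it falls in the interval of $q$, then $q$ is the \emph{parent} of $p$. Thus a violation satisfying \eqref{eq:star} is a root or has a parent.

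For $1\le j<i$, tile the plane by squares of side $L_j^2$. The concentric square of side $3L_j^2$ is \emph{wild} if its tile contains $(y,nT_j)$ for some failure $(y,n)$ of level $j$. This has probability at most $CL_j^{4-E}$, and by \eqref{eq:local} it depends only on the points in the square. The wild squares cover the $(r_0+K)$-neighborhood of $D_i$.

Given $y\in\R$ and $\lambda\in[P^2,\Lambda_*]$, define the \emph{core} and the \emph{domain} by
$$
\mathcal K=[y-6C_1P,y+6C_1P]\times(0,P],\qquad\mathcal D=[y-\lambda,y+\lambda]\times(-P,P].
$$
A \emph{chain} is a sequence $p_0,\dots,p_n$, $n\ge 0$, of points with times in $(-2P,P]$, each the parent of the next, with the following properties. The last point lies in $\mathcal K$. Each of $p_1,\dots,p_{n-1}$ lies in $\mathcal D$, and is tame or belongs to a wild square. The first point is a root or lies outside $\mathcal D$. We will also use time translates of these notions.

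\begin{lemma}\label{lem:chain}
If $y$ is $\F_{-2P}$-measurable, then conditionally on $\F_{-2P}$ a chain exists with probability at most
$$
CP^3\Big(\lambda^{\gamma-s}+\sup_x\psi(x)^{1-\gamma}\big(1+(|x-y|-6C_1P)_+\big)^{\gamma-s}\Big).
$$
\end{lemma}

\begin{proof}
Let $\chi(x,t)=hJ(x)\one\{t>0\}\int_t^\infty e^{-a}g(a)\,da$. By \eqref{eq:K}, $\int\chi<1$. The tame points with a given parent $q$ have stochastic intensity at most $\chi(\cdot-x_q,\cdot-t_q)$. Since $g$ is bounded below, the intensity of all points with parent $q$ is at most a constant times this.

A \emph{segment} is a sequence of points, each the parent of the next, whose interior points are tame. A single point is a segment. Index the unit cells of the plane by $\Z^2$. Given the past of a point in cell $v$, the expected number of segments from this point to cell $v+u$ is at most
$$
\bar\chi(u):=\one\{u=0\}+C\int_{u+[-1,1]^2}\sum_{n\ge1}\chi^{*n}.
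$$
Since $\int\chi<1$ and $|x|^{s-\gamma/2}$ is subadditive, $\sum_u\bar\chi(u)(1+|u_1|)^{s-\gamma/2}e^{c|u_2|}<\infty$ for small $c$. Put $\nu=\gamma/5$ and
$$
V(u):=(1+|u_1|)^{s-\gamma}\exp\big(|u_2|/NL_i^2\big).
$$
This weight is submultiplicative, and Hölder's inequality gives
\begin{equation}\label{eq:holder}
\sum_u\bar\chi(u)^{1-\nu}V(u)\le C .
\end{equation}

Suppose that a chain exists. By the Vitali lemma, among the wild squares meeting $\mathcal D$ there are pairwise disjoint ones whose concentric triples cover all of them. Follow the chain until it first enters one of these triples, go to its last point in that triple, and continue in the same way. This gives disjoint wild squares $\mathcal Q_1,\dots,\mathcal Q_m$, with $m\ge0$, and $m+1$ segments which follow each other in time. The $l$-th segment ends in the triple of $\mathcal Q_l$, and the next one starts there.

Fix the squares and the cells where the segments start and end. Let $v_0$ be the first cell and $u^0,\dots,u^m$ the displacements of the segments. A segment starts at the end of the previous one or at a later point, and a cell contains on average $N$ points. By successive conditioning, the segments exist with probability at most
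$$
\pi_1:=\psi_{v_0}\prod_{l=0}^m(N+1)\bar\chi(u^l).
$$
Here $\psi_{v_0}$ is $C$ times the supremum of $\psi$ over $v_0$ if $v_0\subset\mathcal D$, and is $1$ otherwise. The squares are disjoint and lie after time $-2P$. So they are all wild with probability $\pi_2:=\prod_l\P(\mathcal Q_l\text{ is wild})$. Both events occur with probability at most $\min(\pi_1,\pi_2)\le\pi_1^{1-\nu}\pi_2^\nu$.

Fix the last cell $v$. We multiply this bound by $V(v-v_0)$, leave out the factor $\psi_{v_0}^{1-\nu}$, and sum backwards over all the choices. By \eqref{eq:holder}, each segment contributes at most $CN$. Given the cell where the chain leaves a triple of level $j$, there are at most $C$ choices for the square and $CL_j^4$ for the cell of entry, and the weight $V$ across the triple is at most $CL_j^2$. For large $E$,
$$
CN\sum_{j\ge1}L_j^{6}\,L_j^{\nu(4-E)}\le\tfrac12 ,
$$
so the whole sum is at most $CN$. The core meets at most $CP^2$ cells. Therefore a chain exists with probability at most $CNP^2\sup_{v,v_0}\psi_{v_0}^{1-\nu}/V(v-v_0)$. Finally, if $v_0\not\subset\mathcal D$, then $V(v-v_0)\ge c\min(\lambda^{s-\gamma},e^{NL_i})\ge c\lambda^{s-\gamma}$.
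\end{proof}

\subsection{Following a wall}

Consider a reference $\eta$ started at $(x_0,t_0)$. For $n\ge3$, the core and the domain of step $n$ are those obtained by taking $y=Z_{n-2}$ and translating $(0,P]$ to step $n$. There is a \emph{hit} at step $n\ge 3$ if its core contains a violation.

The next lemma concerns the right end of an interval on which $\sigma$ is $i$-positive. We assume in it that this interval keeps extending at least $2\lambda$ to the left of $Z_n$. We also assume that on the $2\lambda$-neighborhood of the interval, $\sigma$ is an $r_i$-supersolution from time $t_0-T_i$ on, and satisfies \eqref{eq:star} with $\varepsilon_p\le\rho(r_i)/2$ from step $2$ on.

\begin{lemma}\label{lem:run}
Suppose that $\Pi$ is clean, that $\eta$ is sharp, and that $\sigma$ is $i$-positive up to $x_0+17C_1P$ during $(t_0-T_i,t_0]$. Then $\sigma$ is $i$-positive up to $Z_n-2C_1P$ during step $n$, for every $n$ up to and including the first hit. At the first hit there is a chain.
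\end{lemma}

\begin{proof}
By $\mathbf A_i$, $\sigma$ is $i$-positive up to $x_0+14C_1P$ during steps $0$, $1$ and $2$. Suppose that it is $i$-positive up to $Z_n-C_1P$ during the last slab of level $i$ before step $n$. By $\mathbf A_i$, it is $i$-positive up to $Z_n-2C_1P$ during step $n$. The core contains $[Z_n-4C_1P,Z_n+4C_1P]$. If there is no hit, $\sigma\ge\eta$ there, so $\sigma$ is $i$-positive up to $Z_{n+1}-C_1P$ during step $n$. This proves the first claim.

At the first hit, take the earliest violation in the core. Follow its parents until reaching a root or leaving the domain. By (c2), no jump back in time exceeds $P$. Let $p$ be an intermediate point which is in no wild square. We must show that it is tame.

The point $p$ is $j$-regular for all $j\le i$, and the rectangle $[x_p-r_0,x_p+r_0]\times(t_p-K,t_p)$ does not meet $D_i$. Moreover, $p$ is in step $2$ or outside the core of its step. Hence, on this rectangle, $\sigma$ is $0$-positive or $\eta$ is $0$-negative. In the first case, \eqref{eq:light} and \eqref{eq:reg0} give
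$$
U_p(\sigma)-\varepsilon_p\ge U_p^{r_i}(\sigma)\ge\dots\ge U_p^{r_0}(\sigma)\ge hm_1a_p .
$$
In the second case, the flipped inequalities give $U_p(\eta)\le-hm_1a_p$.
\end{proof}

\begin{lemma}\label{lem:mart}
There is a martingale $(M_n)_{n\le n_*}$ for the filtration $(\F_{nP})$, with $M_0=0$ and increments bounded by $CP$, such that with probability at least $1-\ell^{-Q-10}$ the reference wall is sharp and $|Y_n-M_n|\le CP$ for all $n\le n_*$.
\end{lemma}

\begin{proof}
Fix $1\le n<n_*$. Start a second reference at $(Y_n-18C_1P,nP)$, and call its displacements $\tilde Y$. Apply Lemmas \ref{lem:chain} and \ref{lem:run} with the first wall in the role of $\sigma$, with $\varepsilon=\psi=0$ and $\lambda=\Lambda_*/4$. The probability of a chain at some step is at most $Cn_*P^3\Lambda_*^{-s/2}$. Using sharpness and (c3) at the last step, we find that
$$
Y_{n_*}\ge Y_n+\tilde Y_{n_*-n}-CP
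$$
outside an event of probability $\ell^{-2Q-90}$. The variable $\tilde Y_{n_*-n}$ is independent of $\F_{nP}$ and has mean zero by symmetry. Also, $|Y|$ and $|\tilde Y|$ are at most $\ell^3$.

Let $M_n'=\E[Y_{n_*}\mid\F_{nP}]$. The last inequality and its mirror image give
$$
\E\big(|M_n'-Y_n|-CP\big)_+\le C\ell^{-2Q-87}.
$$
So outside an event of probability $\ell^{-2Q-80}$, we have $|M'_n-Y_n|\le CP$ for $1\le n\le n_*$, and the increments $d_n=M_n'-M_{n-1}'$, $n\ge2$, are at most $CP$ in absolute value. Put $M_0=M_1=0$, and let the later increments of $M$ be $d_n\one\{|d_n|\le CP\}$ minus its conditional mean. Since $|d_n|\le2\ell^3$, the sum of the absolute changes made to the increments has mean at most $C\ell^{-2Q-75}$. Markov's inequality concludes the proof.
\end{proof}

We now \emph{track} an interval $[X^-,X^+]$ on which $\sigma$ is $i$-positive just before time $0$. Start a reference at $(X^+-17C_1P,0)$. Whenever the current reference has a hit, say at its step $n$, replace it at the end of that step by a new one started at $Z_{n+1}-20C_1P$. Treat the left end simultaneously, with reflected references. Take $\lambda=\Lambda/20$.

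Since $Z_n-2C_1P\ge Z_{n+1}-3C_1P$, Lemma \ref{lem:run} applies to each reference in turn, as long as the assumptions preceding it hold. Thus $\sigma$ stays $i$-positive between the two current walls, up to a margin $2C_1P$.

Suppose that for one of the ends Lemma \ref{lem:chain} gives the bound $\pi$. The event that there is a chain in $(mP,(m+1)P]$ belongs to $\F_{(m+2)P}$, and its probability given $\F_{(m-2)P}$ is at most $\pi$. We apply Chernoff's bound to each residue class of $m$ modulo $4$. Outside an event of probability $C\ell^2e^{-P}$, at most $C(\pi t/P+P)$ references are used up to time $t$, for all $t\le4T$.

The martingales of Lemma \ref{lem:mart}, stopped at the replacements and put end to end, form a martingale with increments at most $CP$. By Azuma's inequality, it stays below $P^2\sqrt T/2$ in absolute value up to time $4T$, outside an event of probability $2e^{-cP^3}$. Each reference adds an error of at most $CP$. We conclude that, outside an event of probability $\ell^{-Q-5}$, the displacement of this end at any time $t\le4T$ is at most
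\begin{equation}\label{eq:track}
P^2\sqrt T+C\pi t .
\end{equation}
In our applications this is $o(\Lambda)$, the initial interval has length at least $\Lambda/4$, and the conditions on $\sigma$ hold up to a distance $\Lambda/4-o(\Lambda)$ from it. The geometric assumptions preceding Lemma \ref{lem:run} are then preserved from each step to the next.

\subsection{Slowness, erosion and sharpening}

From now on, \emph{positive} and \emph{negative} refer to level $k+1$. Let
$$
\Delta(t):=P^2\sqrt T+t\,\ell^{-s-3\beta/2}.
$$
By \eqref{eq:exponents}, $\Delta(4T)=o(\ell)$, and $P^2\sqrt T\le L_k$ if $k\ge1$.

\begin{proposition}\label{prop:fine}
Let $\sigma$ be $\F_0$-measurable on $\{t\le0\}$ and adapted afterwards. Conditionally on $\F_{-T}$, each of the following implications fails with probability at most $\ell^{-Q}$.
\begin{enumerate}
\item Fix an interval $I$ with $\Lambda/4\le|I|\le4\Lambda$ and a multiple $\tau\le4T$ of $T_k$. If $\sigma$ is a $\Lambda$-supersolution on $I^{+\Lambda/4}\times(-T_k,\tau]$ and is positive on $I\times(-T_k,0]$, then it is positive on $I^{-\Delta(\tau)}\times(0,\tau]$.
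\item If $\sigma$ is a $\Lambda$-supersolution on $\{|x|\le3\Lambda/2\}\times(-T_k,2T]$ and is positive on $\{\ell\le|x|\le0.9\Lambda\}\times(-T_k,0]$, then it is positive on $\{|x|\le0.8\Lambda\}\times(T,2T]$.
\item Suppose that $\sigma$ is a $\Lambda$-supersolution and a $\Lambda$-subsolution on $\{|x|\le3\Lambda/2\}\times(-T_k,2T]$. If it is positive on $[-\Lambda,0]$ and negative on $[\ell,\Lambda]$ during $(-T_k,0]$, then for some $y\in[-\ell/10,\ell/2]$ it is positive on $[-\Lambda/2,y]$ and negative on $[y+2\ell/3,\Lambda/2]$ during $(T,2T]$.
\end{enumerate}
In Part 1, the same bound holds simultaneously for all configurations, adapted or not.
\end{proposition}

\begin{proof}
We may assume that $\Pi$ is clean. Then $D_{k+1}=D_i$ in the region concerned, so positive means $i$-positive.

\medskip
\textbf{Step 1. Proof of Part 1.} By \eqref{eq:light} and (c2), condition \eqref{eq:star} holds with
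$$
\varepsilon_p=\psi=4P\rho(\Lambda)\le CP\ell^{-s-2\beta},
$$
and $\sigma$ is an $r_i$-supersolution. Lemma \ref{lem:chain} gives $\pi\le\ell^{-s-2\beta+7\gamma}$ for both ends, and Part 1 follows from \eqref{eq:track}.

There is a smallest configuration satisfying the hypothesis of Part 1. It is obtained by going through the finitely many points of the box in order of time and putting $+1$ only when this is required. It has the measurability required above, and the conclusion is increasing in $\sigma$. This proves the last assertion of the proposition.

\medskip
\textbf{Step 2. A moving frame.} We track an interval of positivity with right end $X^+\in\{-\ell,0\}$, but we now use the point process
$$
\Pi^\xi:=\{(x_p-\xi(t_p),t_p,a_p,\theta_p):p\in\Pi\}
$$
in place of $\Pi$. The references are driven by $\Pi^\xi$, and $\sigma$ is regarded as a configuration on $\Pi^\xi$.

The shift $\xi$ is defined as follows. A point is \emph{credited} if $|x_p|\le100\ell$ in the original coordinates, if $0<t_p\le\zeta$, and if it is a surplus of $\sigma$ over the current reference of the right end. We put
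$$
\xi(t):=\kappa_\ell\,\#\{p\text{ credited}:t_p<t\},\qquad\kappa_\ell:=P^{-4}\ell^{-1-s}.
$$
Here $\zeta\le T/2$ is a stopping time, chosen below so that $\xi\le11\ell$. Only finitely many points can be credited, so the construction proceeds from one of them to the next.

Since $\xi$ is predictable, $\Pi^\xi$ has the same deterministic compensator as $\Pi$. A simple marked point process with a deterministic compensator, continuous in time, is a Poisson process relative to the filtration \citep[Theorem II.4.8]{JS}. All our estimates therefore apply to $\Pi^\xi$, and we may assume that it is clean too.

Let $n_p$ be the number of credited points heard by $p$. By (c2) and (c3), $n_p\le CN\ell P$. The change of frame modifies $x_p-x_q$, for $q\prec p$, by at most $\kappa_\ell n_p\le1$. By $|J'|\le CJ$ and (c2), it modifies $U_p(\sigma)$ by at most $C_2P\kappa_\ell n_p$. So in the moving frame the first half of \eqref{eq:star} holds with
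$$
\varepsilon_p:=4P\rho(\Lambda)+C_2P\kappa_\ell n_p\le\ell^{-s}\le\tfrac12\rho(r_i).
$$
In particular, $\sigma$ is an $r_i$-supersolution in that frame.

From step $2$ of a reference on, every credited point heard by $p$ is a surplus over this reference. If $|x_p|\le50\ell$ in the moving frame, each of them contributes at least $c\ell^{-1-s}/N\ge C_2P\kappa_\ell$ to the sum in \eqref{eq:star}. For the right end we may thus take
$$
\psi(x)=4P\rho(\Lambda)\ \text{ if }|x|\le50\ell,\qquad\psi(x)=\ell^{-s}\ \text{ otherwise}.
$$
As long as the wall is in $[-3\ell,3\ell]$, Lemma \ref{lem:chain} and $2\beta<s$ give again $\pi\le\ell^{-s-2\beta+7\gamma}$. By \eqref{eq:track}, the wall stays within $o(\ell)$ of $X^+$ in the moving frame. For the left end we take $\psi=\ell^{-s}$. Then $\pi\le\ell^{-s+7\gamma}$, and this end moves by $O(\ell^{1+\beta+7\gamma})=o(\Lambda)$.

After time $T/2$ the shift has a constant value $\xi_\infty$. By covariance and locality, the sets $D_i$ of $\Pi$ and of $\Pi^\xi$ are translates of each other after time $T$. Hence during $(T,2T]$, in the original frame, $\sigma$ is positive on
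\begin{equation}\label{eq:final}
[X^-+o(\Lambda),\ X^++\xi_\infty-o(\ell)].
\end{equation}

\medskip
\textbf{Step 3. Proof of Part 2.} By Part 1, $\sigma$ stays positive on $[2\ell,0.8\Lambda]$. Apply Step 2 to $[-0.9\Lambda,-\ell]$, and stop crediting when $\xi$ reaches $10\ell$, or at time $T/2$.

Consider a step before $\zeta$ which is not step $0$ of a reference. By (c3), the zone $[50\ell,51\ell]$ contains at least $cN\ell P$ swing points during this step. At most $C\ell P$ of them lie in the set $D_i$ of either frame. At all the others $\sigma=+1$ and $\eta=-1$, so they are credited.

Only $o(T/P)$ references are used. If $\xi$ did not reach $10\ell$ by time $T/2$, we would therefore have
$$
\xi_\infty\ge c\kappa_\ell N\ell T\ge c\ell^{1+\beta-4\gamma}>10\ell,
$$
a contradiction. So $\xi_\infty\ge10\ell$, and \eqref{eq:final} covers $[-0.8\Lambda,2\ell]$.

\medskip
\textbf{Step 4. Proof of Part 3.} Apply Step 2 to $[-\Lambda,0]$. At the same time, apply its flipped mirror image to the negative interval $[\ell,\Lambda]$. The latter uses a second frame, which moves to the left by $\xi'$, and references $\eta'$. Its credited points are those where $\sigma_p<\eta_p'$. Stop both when $\xi+\xi'$ reaches $\ell/2$, or at time $T/2$.

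In the original coordinates the two inner walls are at $\xi+o(\ell)$ and $\ell-\xi'+o(\ell)$. Until we stop, they are thus separated by an interval of length $\ell/4$. Except in step $0$ of a reference, a swing point of this interval outside the two sets $D_i$ has $\eta_p=-1$ and $\eta_p'=+1$. Whatever the value of $\sigma_p$, it is credited on one of the two sides. The count made in Step 3 gives $\xi_\infty+\xi_\infty'\ge\ell/2$. By \eqref{eq:final} and its mirror image, Part 3 holds with $y=\xi_\infty-\ell/20$.
\end{proof}

\subsection{Tolerating failures}

For $k\ge1$, the probability $\ell^{-20}$ is too large to close the induction. We improve it by using the rules of level $k$ when Proposition \ref{prop:fine} fails.

\begin{proposition}\label{prop:robust}
With probability at least $1-L_{k+1}^{-E-1}$, the following holds for all intervals $I\subset[-2\Lambda,2\Lambda]$ with $|I|\ge\Lambda/3$ and all $\Lambda$-supersolutions $\sigma$ on $I^{+\Lambda/2}\times(0,3T]$. Suppose that during $(-T_{k+1},0]$, $\sigma$ is positive on $I$, and is either a $\Lambda$-supersolution on $I^{+\Lambda/2}$ or $0$-positive on $I$. Then $\sigma$ is positive on $I^{-\ell/(100E)}\times(0,3T]$.
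\end{proposition}

\begin{proof}
If $k=0$, use $\mathbf A_0$ in the first slab and then Part 1 of Proposition \ref{prop:fine}, for all intervals with integer ends. This suffices because $Q=2E$. Now let $k\ge1$. We work in the box $[-5\Lambda,5\Lambda]\times(-2T,4T]$ and impose three conditions.

First, all points are $r_k$-light and $\Lambda_k'$-light. Then $\sigma$ is a supersolution in the sense required by $\mathbf A_k$ and $\mathbf B_k$. This condition fails with probability at most $e^{-cL_k}$.

Second, any two failures $(y,n)$ and $(y',n')$ of level $k$ satisfy $|y-y'|\le9\Lambda_k$ and $|n-n'|\le2$, and $\mathbf B_k(y,n+4)$ holds for every failure $(y,n)$. If this is false, then by \eqref{eq:local} two independent events of probability at most $L_k^{-E}$ occur. This has probability at most $C(\Lambda T)^2L_k^{-2E}$, which is less than $L_{k+1}^{-E-2}$ because $b^3<2$ and $E$ is large.

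Third, let $R=\ell/L_k$, and let $\tau$ be the least multiple of $T_k$ above $T_kR^{z/2}$. Cut $(0,3T]$ into $O(R^{z/2})$ blocks of length $\tau$, the last one possibly shorter. A block is \emph{bad} if Part 1 of Proposition \ref{prop:fine} fails in it for some configuration and some subinterval of $[-2\Lambda,2\Lambda]$ with integer ends. This has probability at most $\ell^{-15}$. It depends only on the points in the block and in the preceding time $3\Theta_k$, and $3\Theta_k<\tau$ because $(b^3-1)/2>b-1$. So blocks of the same parity are independent. We require that there are fewer than $2E$ bad blocks, which fails with probability at most $2\ell^{-14E}$.

Let $(y,n)$ be an earliest failure of level $k$, if there is one. Outside the time interval $\mathcal I=(nT_k,nT_k+3\Theta_k]$, positivity and $k$-positivity coincide. We also declare bad the first block and the blocks within distance $T_k$ of $\mathcal I$.

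We propagate an interval of positivity from time $0$. If $\sigma$ is a supersolution before time $0$ and $\mathcal I$ meets $(-T_k,0]$, we start at time $nT_k$ instead. If we are in the $0$-positive case, we start at time $0$, and $(y,n)$ denotes below an earliest failure with $n\ge0$. In all cases, $\sigma$ is $k$-positive in the slab preceding the start.

In a good block each end loses at most $\Delta(\tau)+1$. At other times we use $\mathbf A_k$, which loses $L_k$ per slab. It remains to cross the failures.

Suppose that at time $nT_k$ the interval contains $[y-2\Lambda_k',y+2\Lambda_k']$. We remove $[y-9\Lambda_k,y+9\Lambda_k]$ and apply $\mathbf A_k$ to the two remaining pieces, which meet no failure. After four slabs, $\mathbf B_k(y,n+4)$ applies. It restores $k$-positivity on $\{|x-y|\le\Lambda_k'/2\}$ after a further time $\Theta_k$. Meanwhile the half-width of the hole is at most
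$$
10\Lambda_k+L_k\Theta_k/T_k\le CL_k^{1+(b-1)z}\le\Lambda_k'/2 .
$$
So the hole stays in the shadow of $(y,n)$, and is then filled. If the interval does not contain $[y-2\Lambda_k',y+2\Lambda_k']$, we remove a length at most $4\Lambda_k'$ at one end, after which it meets no failure.

The total loss at each end is at most
$$
CR^{z/2}L_k+CT\ell^{-s-3\beta/2}+4\Lambda_k'=o(\ell),
$$
because $z<2$ and $\Lambda_k'\le CL_k^{b^2}$.
\end{proof}

\subsection{End of the induction}

\textbf{Part 1.} Proposition \ref{prop:robust} with $\ell=L_{k+1}$ gives $\mathbf A_{k+1}(y,0)$ for all $y\in[0,1]$, and the same holds after the flip. An $r_k$-light point is $(k+1)$-regular, provided for $k=0$ that it is also $0$-regular. So irregular points add at most $CT_{k+1}e^{-cNr_k}$ to the probability of a failure.

\medskip
\textbf{Part 2.} Take $\ell=L_{k+1}'$. Let $\sigma$ be the smallest $\Lambda$-supersolution on $\{|x|\le2\Lambda-1\}\times(-T_{k+1},\Theta_{k+1}]$ which is positive on $\{\ell/2+1\le|x|\le\Lambda-1\}\times(-T_{k+1},0]$. It is adapted after time $0$, and it lies below every configuration considered in $\mathbf B_{k+1}(y,0)$, for $y\in[0,1]$.

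Cut $(0,\Theta_{k+1}]$ into $E$ stages of length $3T$. Outside an event of probability $EL_{k+1}^{-E-1}$, the conclusion of Proposition \ref{prop:robust} holds in every stage. Then $\sigma$ stays positive on $\{\ell\le|x|\le0.9\Lambda\}$. In the last two thirds of each stage we apply Part 2 of Proposition \ref{prop:fine}. Given the past at the beginning of the stage, it fails with probability at most $\ell^{-20}$. So it fails in all stages with probability at most $\ell^{-20E}$. After one success, Proposition \ref{prop:robust} keeps $\sigma$ positive on $\{|x|\le0.7\Lambda\}$.

\medskip
\textbf{Part 3.} Take $\ell=L_{k+1}$ and $H=P_{k+1}^{E_1}\le\ell^{4E_1}$, and use again stages of length $3T$. Outside an event of probability $CH^3\ell^{-E}$, the following holds on $\{|x|\le3H^2\}$ during the first $H$ stages. The wall $\eta$ is a $\Lambda$-supersolution and a $\Lambda$-subsolution, and the conclusion of Proposition \ref{prop:robust} holds for both signs and all integer translations in space.

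We keep track of an interval, the \emph{gap}, such that $\eta$ is positive to its left and negative to its right. Initially the gap is $[-L_0,L_0]$ and the two regions extend to $\pm2H^2$. In each stage, every end recedes by at most $\ell/(100E)$. The outer ends therefore remain beyond $\pm H^2$.

Suppose that at the beginning of a stage the gap has length at most $0.9\ell$. We apply Part 3 of Proposition \ref{prop:fine} in the last two thirds of the stage, translated so that $[0,\ell]$ is centered on the gap. Except with conditional probability $\ell^{-20}$, it gives a new gap of length $2\ell/3$, whose center has moved by at most $\ell$. Hence the gap can exceed $0.9\ell$ only after $E$ consecutive unsuccessful stages, and this has probability at most $H\ell^{-20E}$.

For large $E$, the two exceptional probabilities add up to less than $1/H$. Part 3 follows, with $y_n$ the center of the gap during $S^{k+1}_n$. Every requirement that $N$ be large was uniform in $k$, so the induction is complete. \qed

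\section{Proof of Theorem \ref{teo:main}}\label{sec:main}

Let $\sigma^{(k)}$ be the solution with history $+1$ on $\{t\le-T_k\}$. With probability tending to $1$ as $k\to\infty$, it is an $r_k$-supersolution on $[-2\Lambda_k,2\Lambda_k]\times(-T_k,0]$ and, by Theorem \ref{teo:scales}, $\mathbf A_k(0,-1)$ holds. It is then $k$-positive on the cell $[0,1]\times(-1,0]$. By \eqref{eq:density}, this cell meets $\bigcup_kD_k$ with probability at most $N^{-4}$. Since $\sigma^{(k)}$ decreases to $\sigma^+$,
$$
\P\big(\sigma^+\ge\omega\text{ on }[0,1]\times(-1,0]\big)\ge1-N^{-4}.
$$
By stationarity and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lower}
\P^0(\sigma_p^+<\omega_p)\le CN^{-2}.
\end{equation}
Therefore $m_N\ge\bar m-CN^{-2}>0$ for large $N$. This is the phase transition.

It remains to identify the limit. The variance of $U_p(\omega)$ given $a_p$ is at most $Ca_p/N$, so $U_p(\omega)-h\bar ma_p\to0$ in $L^1(\P^0)$. By \eqref{eq:lower} and the Mecke formula, $\E^0(U_p(\omega)-U_p(\sigma^+))_+\to0$. Since $\bar m>m_1$ and $m_1$ can be taken arbitrarily close to $m_*$,
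$$
\E^0\big(hm_*a_p-U_p(\sigma^+)\big)_+\to0 .
$$

For the upper bound, suppose that $\E^0(U_p(\sigma^+)-hva_p)_+\to0$ for some $v$. This is true for $v=1$. Define $\omega^v$ by $\omega_p^v=+1$ if and only if $\theta_p<F(hva_p)$. By \eqref{eq:rule}, $\P^0(\sigma^+_p>\omega_p^v)\to0$. Since $U_p(\omega^v)-hG(v)a_p\to0$ in $L^1(\P^0)$, the property then holds with $G(v)$ in place of $v$. The iterates of $G$ started from $1$ decrease to $m_*$, so it holds for $v=m_*$.

We have shown that $U_p(\sigma^+)-hm_*a_p\to0$ in $L^1(\P^0)$. Consequently
$$
m_N=\E^0F(U_p(\sigma^+))\to G(m_*)=m_* .
$$
The statement for $\sigma^-$ follows by the flip. \qed

\begin{thebibliography}{99}

\bibitem[van den Berg and Maes(1994)]{BM}
van den Berg, J. and Maes, C. (1994). Disagreement percolation in the study of Markov fields. \emph{Ann. Probab.}, 22:749--763.

\bibitem[Bovier and Zahradn\'ik(1997)]{BZ}
Bovier, A. and Zahradn\'ik, M. (1997). The low-temperature phase of Kac--Ising models. \emph{J. Stat. Phys.}, 87:311--332.

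\bibitem[Cassandro et~al.(2011)]{CMV}
Cassandro, M., Merola, I. and Vares, M.~E. (2011). Study of a long range perturbation of a one-dimensional Kac model. \emph{J. Stat. Phys.}, 142. arXiv:1007.1101.

\bibitem[Cassandro and Presutti(1996)]{CP}
Cassandro, M. and Presutti, E. (1996). Phase transitions in Ising systems with long but finite range interactions. \emph{Markov Process. Related Fields}, 2:241--262.

\bibitem[Chen(1997)]{Ch}
Chen, X. (1997). Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations. \emph{Adv. Differential Equations}, 2:125--160.

\bibitem[Ding and Huang(2025)]{DH}
Ding, J. and Huang, F. (2025). Non-ergodicity for the noisy majority vote process on trees. arXiv:2501.16202.

\bibitem[Dyson(1969)]{Dy}
Dyson, F.~J. (1969). Existence of a phase-transition in a one-dimensional Ising ferromagnet. \emph{Comm. Math. Phys.}, 12:91--107.

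\bibitem[Fife and McLeod(1977)]{FM}
Fife, P.~C. and McLeod, J.~B. (1977). The approach of solutions of nonlinear diffusion equations to travelling front solutions. \emph{Arch. Ration. Mech. Anal.}, 65:335--361.

\bibitem[Fontes et~al.(2002)]{FSS}
Fontes, L.~R., Schonmann, R.~H. and Sidoravicius, V. (2002). Stretched exponential fixation in stochastic Ising models at zero temperature. \emph{Comm. Math. Phys.}, 228:495--518.

\bibitem[Fr\"ohlich and Spencer(1982)]{FS}
Fr\"ohlich, J. and Spencer, T. (1982). The phase transition in the one-dimensional Ising model with $1/r^2$ interaction energy. \emph{Comm. Math. Phys.}, 84:87--101.

\bibitem[G\'acs(2001)]{Ga}
G\'acs, P. (2001). Reliable cellular automata with self-organization. \emph{J. Stat. Phys.}, 103:45--267.

\bibitem[Galves and Laxa(2024)]{GLa}
Galves, A. and Laxa, K. (2024). Fast consensus and metastability in a highly polarized social network. arXiv:2202.12871.

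\bibitem[Galves and L\"ocherbach(2013)]{GLo}
Galves, A. and L\"ocherbach, E. (2013). Infinite systems of interacting chains with memory of variable length: a stochastic model for biological neural nets. \emph{J. Stat. Phys.}, 151:896--921.

\bibitem[Gordin(1969)]{Go}
Gordin, M.~I. (1969). The central limit theorem for stationary processes. \emph{Dokl. Akad. Nauk SSSR}, 188:739--741.

\bibitem[Jacod and Shiryaev(2003)]{JS}
Jacod, J. and Shiryaev, A.~N. (2003). \emph{Limit Theorems for Stochastic Processes}. Second edition, Springer.

\bibitem[Last and Penrose(2017)]{LP}
Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

\bibitem[L\"ocherbach and Laxa(2024)]{LL}
L\"ocherbach, E. and Laxa, K. (2024). Propagation of chaos and phase transition in a stochastic model for a social network. arXiv:2405.18200.

\bibitem[Penafiel and Laxa(2026)]{PL}
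Penafiel, F. and Laxa, K. (2026). Metastability and phase transition in a social network model with multiple opinions. arXiv:2607.19651.

\bibitem[Ruelle(1968)]{Ru}
Ruelle, D. (1968). Statistical mechanics of a one-dimensional lattice gas. \emph{Comm. Math. Phys.}, 9:267--278.

\bibitem[Toom(1980)]{To}
Toom, A.~L. (1980). Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Random Systems}, Adv. Probab. Related Topics 6, Dekker.

\end{thebibliography}

\end{document}
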